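\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Optimal gradient estimates for Gaussian variational approximations of high-dimensional state space models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quiroz, Nott and Kohn approximate the posterior of a high-dimensional state space model by a Gaussian with a dynamic factor structure, and give two unbiased estimates of the gradient of the variational objective. We determine how accurately this gradient can be estimated. From $k$ evaluations of the log-posterior gradient we form an unbiased estimate whose covariance matrix is at most $\rho^2/(k-1)$ times the Fisher information, where $\rho$ is an average mismatch between the curvatures of the posterior and the approximation. The bound holds for every Gaussian family, contains no dimension factor, and needs neither log-concavity nor a bounded Hessian. The two earlier estimates satisfy no bound of this form. When $k$ is small relative to the dimension, the constant $1/(k-1)$ is asymptotically minimax among all estimators, including biased and adaptive ones. For dynamic factor approximations the cost is linear in the series length and the state dimension, and a natural gradient algorithm based on the estimate reaches an approximate stationary point from any starting value. Finding an approximate global optimum is NP-hard, even with one factor.
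\end{abstract}

\section{Introduction}

Variational approximation replaces a posterior distribution by the closest member of a tractable family (Blei et al., 2017). The optimization is usually done by stochastic gradient ascent, so its cost depends on the noise in the gradient estimates.

\medskip
For state space models with a high-dimensional state, Quiroz, Nott and Kohn (2018), henceforth QNK, propose a Gaussian family that combines the factor covariance of Ong et al.\ (2018) with the sparse precision matrix of Tan and Nott (2018). Their theoretical results, Lemmas A1 and A2, give two unbiased estimates of the gradient. The second follows Roeder et al.\ (2017) and vanishes when the approximation is exact. QNK point out that an approximation with few factors may be far from exact. For that case they give no variance bound, and the choice of estimate is left open.

\medskip
This article settles the choice in the minimax sense. Theorem~1 gives an estimate whose variance is bounded in every direction, at every parameter value, by a multiple of the Fisher information. Theorem~2 shows that the multiple is asymptotically the smallest possible. Theorem~3 uses the bound to prove convergence to an approximate stationary point, and Theorem~4 shows that no efficient algorithm can promise a global optimum unless $\mathrm P=\mathrm{NP}$.

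\medskip
Several variance bounds and convergence results are known for other families. Domke (2019), Domke et al.\ (2023) and Kim et al.\ (2024) treat scale matrices that are linear in the parameters. Ko et al.\ (2024) allow structured matrices of this kind, and Kim et al.\ (2025) reduce the dimension factor for mean-field families to a logarithm. Kim et al.\ (2026), Park et al.\ (2026) and Lai and Chen (2026) treat unrestricted covariance matrices, and the last two papers also use the Gaussian Poincar\'e inequality. These analyses control the total variance and rely on global smoothness of the log posterior. They do not cover the dynamic factor family, which is not linear in its parameters. Bhatia et al.\ (2022) study a static factor family with a constant diagonal. To our knowledge, a bound valid for all Gaussian families with the minimax constant is new, as is a convergence guarantee for the family of QNK.

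\medskip
The ingredients of our estimate are known. They are the residual of Roeder et al.\ (2017), Stein's identity for the covariance gradient (Lin et al., 2019a), and centring by the sample mean, which Richter et al.\ (2020) study for score function estimates. Jankowiak and Obermeyer (2018) showed that the freedom in choosing a pathwise derivative can be used to reduce variance. Our lower bound uses rotational invariance to handle adaptive queries, as in work on trace estimation (Wimmer et al., 2014). See also Woodruff et al.\ (2022) for lower bounds on the order of the error in that problem.

\medskip
Section~2 sets up the optimization problem and Section~3 describes the dynamic factor family. Section~4 states the results, and Section~5 applies them to a spatio-temporal model. Appendix~A gives the gradient expressions. The proofs of the theorems are in the supplement, Sections S1--S4.

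\section{Stochastic gradient variational methods}

\subsection{Variational objective function}

Let $h(\theta)=p(\theta)p(y|\theta)$ for $\theta\in\R^d$, and let $\pi\propto h$ be the posterior. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. We assume throughout that
\begin{equation}\label{ass}
\textstyle\int h<\infty,\qquad \log h\in C^2(\R^d),\qquad \|\nabla^2\log h(\theta)\|\le c\,e^{c|\theta|}\ \text{ for some }c.
\end{equation}
The growth condition justifies all differentiation under Gaussian expectations below.

Let $q_\lambda=\cN(m,\Sigma)$, where $m$ and $\Sigma\succ0$ are smooth functions of $\lambda$ in an open subset of $\R^K$. The evidence lower bound is
\[
\cL(\lambda)=\E_{q_\lambda}(\log h-\log q_\lambda)=\log p(y)-\KL(q_\lambda\|\pi).
\]
Given a direction $v\in\R^K$, a dot denotes the derivative along $\lambda+sv$ at $s=0$. The Fisher information of $q_\lambda$ is $\cI=\cI_m+\cI_\Sigma$, where
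\[
v^\top\cI_mv=\dot m^\top\Sigma^{-1}\dot m,\qquad v^\top\cI_\Sigma v=\tfrac12\tr\{(\Sigma^{-1}\dot\Sigma)^2\}.
\]

\subsection{Variance reduction}

Write $\theta=m+\Sigma^{1/2}u$ with $u\sim\cN(0,I_d)$, and define
\[
s(\theta)=\Sigma^{-1}(\theta-m),\quad r(\theta)=\nabla\log h(\theta)+s(\theta),\quad J=I_d+\Sigma^{1/2}\nabla^2\log h(\theta)\Sigma^{1/2}.
\]
The estimate of Roeder et al.\ (2017) is $r(\theta)^\top\dot\theta$, where $\dot\theta$ is the derivative of the simulated $\theta$ with its random inputs held fixed.

The matrix $J$ compares the curvatures of $\pi$ and $q_\lambda$. We summarize it by the \emph{mismatch} $\rho(\lambda)$, the smallest number such that
\begin{equation}\label{rho}
\E|Jw|^2\le\rho(\lambda)^2\,\E|w|^2\quad\text{for all } w=a+Au,\ a\in\R^d,\ A\in\R^{d\times d}.
\end{equation}
Since $\E|w|^4\le3(\E|w|^2)^2$ for Gaussian $w$,
\begin{equation}\label{rhobound}
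\rho(\lambda)\le\min\Big\{\sup_\theta\|J\|,\ (3\,\E\|J\|^4)^{1/4}\Big\}<\infty .
\end{equation}
The mismatch is zero whenever $\pi$ is Gaussian with covariance $\Sigma$, whatever its mean.

\section{Parameterizing the covariance matrix}

Let $\theta=(X_0,\dots,X_T,\zeta)$, with states $X_t\in\R^p$ and static parameters $\zeta\in\R^P$. Put $n=T+1$. The approximation of QNK has $q\le p$ factors and is generated by
\begin{equation}\label{family}
\theta=m+WC^{-\top}\omega+Ze,\qquad
W=\begin{bmatrix}W_1&0\\0&I_P\end{bmatrix},\quad
Z=\begin{bmatrix}D\\0\end{bmatrix},\quad
C=\begin{bmatrix}C_1&0\\0&C_2\end{bmatrix}.
\end{equation}
Here $(\omega,e)$ is standard normal, $W_1=I_n\otimes B$ with $B\in\R^{p\times q}$, and $D=\diag(D_0,\dots,D_T)$ is diagonal with positive entries $\delta_{ti}$. The matrix $C$ is lower triangular with a positive diagonal. Its block $C_1$ is block bidiagonal, which makes the factors $z_0,\dots,z_T$ Markovian, and $C_2$ has a fixed sparsity pattern. Thus
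\[
\Sigma=WSW^\top+ZZ^\top,\qquad S=(CC^\top)^{-1}.
\]
The mean is either $m=W\mu$ (low-dimensional state mean, LD-SM) or unrestricted (high-dimensional state mean, HD-SM).

\medskip
Neither estimate of QNK has variance bounded by a fixed multiple of $\rho^2\cI$. The estimate in their Lemma~A1 differs from that in their Lemma~A2 by the score of $q_\lambda$. It therefore has covariance $\cI$ when $\pi=q_\lambda$, although $\rho=0$ there.

For their Lemma~A2, take $\pi=\cN(m,\Sigma/(1+\rho))$, which has mismatch $\rho$. Fix one coordinate $i$ of the stacked states, and let $\sigma=(\Sigma^{-1})_{ii}$. The estimate for $\delta_i$ is $-\rho\,s_ie_i$. Since $\Var(s_i)=\sigma$ and $\Cov(s_i,e_i)=\delta_i\sigma$, its variance is $\rho^2(\sigma+\delta_i^2\sigma^2)$. The Fisher information for $\delta_i$ is $2\delta_i^2\sigma^2$, so
\[
\frac{\text{variance}}{\rho^2\times\text{information}}=\frac12\Big(1+\frac1{\delta_i^2\sigma}\Big).
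\]
If the corresponding row of $B$ is nonzero, then $\sigma$ stays bounded as $\delta_i\to0$ and the ratio diverges. This happens exactly when the factors explain a coordinate well.

\section{Methodology}

\subsection{The gradient estimate}

Draw $\theta_1,\dots,\theta_k$ independently from $q_\lambda$, with $k\ge2$. Let $r_j=r(\theta_j)$ and $s_j=s(\theta_j)$, with sample means $\bar r$ and $\bar s$. Define $\hat g\in\R^K$ by
\begin{equation}\label{est}
v^\top\hat g=\bar r^\top\dot m+\frac1{2(k-1)}\sum_{j=1}^k(r_j-\bar r)^\top\dot\Sigma\,(s_j-\bar s)\qquad\text{for all }v.
\end{equation}

\begin{theorem}[Variance bound]
For every Gaussian family and every $\lambda$, we have $\E\hat g=\nabla\cL(\lambda)$ and
\[
\Cov(\hat g)\ \preceq\ \rho(\lambda)^2\Big(\frac{\cI_m}{k}+\frac{\cI_\Sigma}{k-1}\Big)\ \preceq\ \frac{\rho(\lambda)^2}{k-1}\,\cI .
\]
The first inequality is an equality when $\pi$ is Gaussian with covariance proportional to $\Sigma$.
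\end{theorem}

In particular, when $\cI$ is invertible, $\tr\{\cI^{-1}\Cov(\hat g)\}\le\rho^2K/(k-1)$. Each variational parameter costs at most $\rho^2/(k-1)$, with no logarithmic or other dimension factor.

\subsection{Efficient computation}

For the family \eqref{family}, Lemma~A1 in Appendix~A gives $\hat g$ explicitly. Besides the $k$ gradient evaluations, it takes $O\{npq^2+k(npq+c_2)\}$ operations, where $c_2$ is the number of free entries of $C_2$.

\subsection{Optimality}

A \emph{$k$-point estimator} knows $\lambda$ and a bound $\rho>0$ on the mismatch. It evaluates $\log h$ and $\nabla\log h$ at $k$ points, which may be random and may depend on earlier evaluations, and returns a vector $\tilde g$. It need not be unbiased. Define
\[
V_k=\inf_{\tilde g}\ \sup_{h:\ \rho(\lambda)\le\rho}\ \sup_{v:\ v^\top\cI v>0}\ \frac{\E\{v^\top\tilde g-v^\top\nabla\cL(\lambda)\}^2}{\rho^2\,v^\top\cI v}.
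\]
Theorem~1 gives $V_k\le1/(k-1)$.

\begin{theorem}[Minimax constant]
Let $k\ge2$. The following hold uniformly in $\lambda$ and $\rho$.
\begin{enumerate}
\item[(i)] Suppose that some direction has $\dot m=0$ and $\dot\Sigma=2\Sigma$, as is the case in \eqref{family}. Then, as $d/k\to\infty$,
\[
V_k=\frac{1-o(1)}{k-1}.
\]
\item[(ii)] For the family \eqref{family}, as $p/(k+q)\to\infty$ and uniformly in $T$, the same value is obtained on a subclass in which $\log h$ is known apart from an affine function and a sum of quadratic forms in single states $X_t$.
\item[(iii)] In the setting of (ii), every $k$-point estimator that is unbiased on that subclass satisfies
\[
\sup_h\sum_{t,i}\delta_{ti}^2\Var(\tilde g_{\delta_{ti}})\ge(1-o(1))\,\frac{\rho^2np}{2k}.
\]
\end{enumerate}
\end{theorem}

For $\rho<1$ the posteriors used in the proof are Gaussian. If the factors are also independent under $q_\lambda$, then in (ii) and (iii) they are posteriors of linear Gaussian state space models. Knowledge of the Markov structure therefore does not improve the constant. For $\hat g$, the sum in (iii) is at most $2\rho^2np/(k-1)$, by Theorem~1 and $\delta_i^2(\Sigma^{-1})_{ii}\le1$.

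\subsection{Convergence of the optimization}

Consider the HD-SM family, which contains every LD-SM distribution. For $v=(\dot m,\dot B,\dot\delta,\dot C)$ define
\begin{equation}\label{norm}
|v|_\lambda^2=v^\top Gv=\dot m^\top\Sigma^{-1}\dot m+\|\dot C^\top C^{-\top}\|_F^2+\|D^{-1}\dot W_1C_1^{-\top}\|_F^2+\|D^{-1}\dot D\|_F^2 .
\end{equation}
The matrix $G=G(\lambda)$ is positive definite. In the covariance parameters it agrees, within a factor of two, with the Fisher information of the pair $(z,\theta)$. Such complete-data metrics are used by Lin et al.\ (2019b). Write $|x|_*^2=x^\top G^{-1}x$, with $G$ evaluated at the current parameter. We use the normalized natural gradient step
\begin{equation}\label{alg}
\lambda_{j+1}=\lambda_j+\gamma\,G^{-1}\hat g/|\hat g|_* ,
\end{equation}
with fresh samples at each iteration, and with no move if $\hat g=0$. Appendix~A describes how to apply $G^{-1}$.

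\begin{theorem}[Convergence]
Let $\lambda_0$ be any starting value, let $\Delta>0$ be an upper bound on $\KL(q_{\lambda_0}\|\pi)$, and let $\varepsilon,\eta\in(0,1)$. Then
\[
\beta_0=1+\sup\{\rho(\lambda):\KL(q_\lambda\|\pi)\le\Delta/\eta\}
\]
is finite. Take $\beta\ge\beta_0$, $\gamma=\varepsilon/(20\beta)$ and $k=1+\lceil128\beta^2K/\varepsilon^2\rceil$. Then every iterate of \eqref{alg} is a valid parameter. With probability at least $1-\eta$,
\[
|\nabla\cL(\lambda_j)|_*\le\varepsilon\quad\text{for some } j\le\frac{40\beta\Delta}{\eta\varepsilon^2}.
\]
\end{theorem}

The number of gradient evaluations up to that iterate is $O(\beta^3K\Delta\,\eta^{-1}\varepsilon^{-4})$. No projection, lower bound on $\delta$, or stability condition on the factor dynamics is needed. The proof shows that $\E|\hat g-\nabla\cL|_*^2\le2\rho^2K/(k-1)$. If $q\le n$, $q^2\le p$ and $c_2=O(np)$, then $K=O(np)$. Theorem~2(iii) then shows that this total variance has the optimal order among unbiased estimators when $k+q=o(p)$.

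\medskip
One would prefer a global optimum to a stationary point. The next result rules this out.

\begin{theorem}[Hardness of global optimization]
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds a member of \eqref{family} with $\cL(\lambda)\ge\sup\cL-n/300$. This holds even if $q=1$, there are no static parameters, and $\pi$ is an explicitly given Gaussian with independent states.
\end{theorem}

Tun\c{c}el et al.\ (2022) prove hardness of static factor decompositions when the rank is part of the input. In Theorem~4 the rank is one, and the difficulty comes from sharing $B$ over time.

\section{Application: Spatio-temporal model}

The first application in QNK is the Poisson model of Wikle and Hooten (2006). The Hessian of its log posterior is unbounded, so results that assume global smoothness do not apply. Its entries are sums of polynomials times exponentials of linear functions. Hence \eqref{ass} holds, and so do Theorems~1 and~3.

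With the static parameters fixed, the mismatch has a bound with no explicit dimension factor. In that case $-\nabla^2\log h=H+\diag(N_ie^{\theta_i})$, where $H$ is the prior precision and $N_i\ge0$ is an exposure, equal to zero for unobserved coordinates. For any $w_i$ jointly Gaussian with $\theta_i$, the Cauchy--Schwarz inequality gives $\E(e^{2\theta_i}w_i^2)\le\sqrt3\,e^{2m_i+4\Sigma_{ii}}\E w_i^2$. Applying this to the coordinates of $\Sigma^{1/2}w$ in \eqref{rho} yields
\[
\rho(\lambda)\le1+\|\Sigma\|\Big(\|H\|+3^{1/4}\max_iN_ie^{m_i+2\Sigma_{ii}}\Big).
\]

\section{Discussion}

The estimate \eqref{est} attains the asymptotic minimax error for the gradient of the lower bound, and for dynamic factor approximations its cost is linear in $p$ and $T$.

Some questions remain open. The minimax constant is identified only for $k=o(d)$, and the optimal total variance only up to a constant factor. We do not claim that the rate in Theorem~3 is optimal, and its tuning requires an upper bound on $\beta_0$. We have not compared the estimates numerically.

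\appendix
\section{Gradient expressions}

Put $\tilde r_j=r_j-\bar r$, $\tilde s_j=s_j-\bar s$, $\phi_j=SW^\top\tilde r_j$ and $\chi_j=SW^\top\tilde s_j$. A further subscript $t$ selects the block for time $t$, and $X$ selects all the state coordinates. Let $\odot$ be the elementwise product.

\begin{lemma}
For the family \eqref{family}, the estimate \eqref{est} consists of the free entries of
\begin{align*}
\hat g_m&=\bar r,&
\hat g_B&=\frac1{2(k-1)}\sum_{j,t}(\tilde r_{jt}\chi_{jt}^\top+\tilde s_{jt}\phi_{jt}^\top),\\
\hat g_\delta&=\frac1{k-1}\sum_j\delta\odot\tilde r_{jX}\odot\tilde s_{jX},&
\hat g_C&=-\frac1{2(k-1)}\sum_j(\phi_j\chi_j^\top+\chi_j\phi_j^\top)C
\end{align*}
under HD-SM. Under LD-SM, replace $\hat g_m$ by $\hat g_\mu=W^\top\bar r$ and add $\sum_t\bar r_t\mu_t^\top$ to $\hat g_B$. The cost is $O\{npq^2+k(npq+c_2)\}$.
\end{lemma}

\begin{proof}
For the formulas, substitute
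\[
\dot\Sigma=\dot WSW^\top+WS\dot W^\top-WS(\dot CC^\top+C\dot C^\top)SW^\top+2Z\dot Z^\top
\]
into \eqref{est}, together with $\dot m=\dot W\mu+W\dot\mu$ under LD-SM.

For the cost, note that $\Sigma^{-1}$ is block diagonal. Its $\zeta$ block is $C_2C_2^\top$. By the Woodbury identity, as in QNK, its state block is
\[
D^{-2}-D^{-2}W_1(C_1C_1^\top+W_1^\top D^{-2}W_1)^{-1}W_1^\top D^{-2}.
\]
The inner matrix is block tridiagonal with $q\times q$ blocks, so it is formed and factorized in $O(npq^2)$ operations. Each sample then needs a fixed number of sparse products and triangular solves, costing $O(npq+c_2)$.
\end{proof}

The matrix $G$ in \eqref{norm} is block diagonal. Its block is $\Sigma^{-1}$ for $m$, $\delta_{ti}^{-2}$ for $\delta_{ti}$, and $\sum_t\delta_{ti}^{-2}\Cov(z_t)$ for row $i$ of $B$. For a column of $C$ it is the principal submatrix of $S$ on the free entries of that column. For $C_1$ these submatrices have order at most $2q$, and one pass along the Markov chain produces them all. Apart from the $\zeta$ block, applying $G^{-1}$ therefore also has a cost linear in $n$ and $p$.

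\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\bigskip
\begin{center}\Large\bf Supplement: Derivations\end{center}

Throughout the supplement, for a direction $v$, we put
\[
a=\Sigma^{-1/2}\dot m,\qquad A=\tfrac12\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2},\qquad g(u)=\Sigma^{1/2}r(m+\Sigma^{1/2}u).
\]
Then $A$ is symmetric, $v^\top\cI_mv=|a|^2$ and $v^\top\cI_\Sigma v=2\|A\|_F^2$. The Jacobian of $g$ is $J$.

\section{Proof of Theorem 1}

The law of $m+\Sigma^{1/2}\{u+s(a+Au)\}$ has the same mean and covariance as $q_{\lambda+sv}$ to first order in $s$. The entropy has derivative $\tr A=\E\,u^\top(a+Au)$. Hence
\begin{equation}\label{first}
v^\top\nabla\cL=\E\,g^\top(a+Au)=a^\top\E g+\tr(A\,\E J),
\end{equation}
where the second equality is Stein's identity.

Let $g^\circ=g-\E g$ and $\Psi(u)=g^\circ(u)^\top(a+Au)$. Expanding the sample covariance in \eqref{est} gives
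\begin{equation}\label{hoef}
v^\top\hat g=a^\top\E g+\frac1k\sum_j\Psi(u_j)-\frac1{k(k-1)}\sum_{i<j}\{g^\circ(u_i)^\top Au_j+g^\circ(u_j)^\top Au_i\}.
\end{equation}
Together with \eqref{first}, this shows that $\hat g$ is unbiased.

We use a classical refinement of the Gaussian Poincar\'e inequality; compare Houdr\'e and Kagan (1995). For $f$ with $f$ and $\nabla f$ square integrable,
\begin{equation}\label{poin}
\Var f\le|\E\nabla f|^2+\tfrac12\E|\nabla f-\E\nabla f|^2\le\E|\nabla f|^2 .
\end{equation}
To see this, let $f_j$ be the component of degree $j$ in the Hermite expansion of $f$. Then $\Var f=\sum_{j\ge1}\E f_j^2$, $|\E\nabla f|^2=\E f_1^2$ and $\E|\nabla f|^2=\sum_{j\ge1}j\,\E f_j^2$.

Apply \eqref{poin} to each coordinate of $Ag$, and then \eqref{rho} with $w$ equal to each column of $A$. This gives
\begin{equation}\label{Ag}
\E|Ag^\circ|^2\le\E\|JA\|_F^2\le\rho^2\|A\|_F^2 .
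\end{equation}
Now let $w=a+Au$. We have $\nabla\Psi=Jw+Ag^\circ$, with mean $b=\E(Jw)$. By \eqref{poin}, \eqref{rho} and \eqref{Ag},
\begin{align*}
\Var\Psi&\le|b|^2+\tfrac12\E|(Jw-b)+Ag^\circ|^2\\
&\le|b|^2+\E|Jw-b|^2+\E|Ag^\circ|^2\\
&=\E|Jw|^2+\E|Ag^\circ|^2\ \le\ \rho^2(|a|^2+2\|A\|_F^2).
\end{align*}

Each bracket in \eqref{hoef} has conditional mean zero given either of its arguments. The brackets are therefore uncorrelated with each other and with every $\Psi(u_j)$. Each has variance at most $4\E|Ag^\circ|^2$. Hence
\[
\Var(v^\top\hat g)\le\frac{\rho^2(|a|^2+2\|A\|_F^2)}k+\frac{2\rho^2\|A\|_F^2}{k(k-1)}=\rho^2\Big(\frac{|a|^2}k+\frac{2\|A\|_F^2}{k-1}\Big).
\]

If $\pi$ is Gaussian with covariance proportional to $\Sigma$, then $g^\circ=\pm\rho u$. Equality follows from the independence and the variances of the Gaussian sample mean and sample covariance. \qed

\section{Proof of Theorem 2}

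\subsection*{The posteriors}

For (ii) and (iii), let $\ell$ be the largest multiple of four not exceeding $p-q$. Choose $Q_t\in\R^{p\times\ell}$ with orthonormal columns and $Q_t^\top D_t^{-1}B=0$. Let $U\in\R^{d\times n\ell}$ have diagonal blocks $D_t^{-1}Q_t$ and zero rows for $\zeta$. Then $U^\top W=0$, so $U^\top\Sigma U=I$. We use the direction $v$ with $\dot C_1=-C_1$, $\dot\delta=\delta$ and all other components zero. It has $U^\top\dot\Sigma U=2I$ and $v^\top\cI v=2np$.

For (i) we use a single block, so that $n$ is read as $1$ below. Let $\ell$ be the largest multiple of four not exceeding $d$, and let $U$ consist of $\ell$ columns of $\Sigma^{-1/2}$. The direction in the statement has $U^\top\dot\Sigma U=2I$ and $v^\top\cI v=2d$. In all cases, $v^\top\cI v=2n\ell(1+o(1))$ and $k=o(\ell)$.

Let $M$ be block diagonal with blocks $M_t=2\Pi_t-I_\ell$, where the $\Pi_t$ are orthogonal projections. With $\tilde\theta=\theta-m$, put
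\begin{equation}\label{hard}
\log h=c_0+c^\top\tilde\theta-\tfrac12\tilde\theta^\top\Sigma^{-1}\tilde\theta+\tfrac\rho2\,\tilde\theta^\top UMU^\top\tilde\theta .
\end{equation}
Since $\Sigma^{1/2}U$ has orthonormal columns, $J=\rho\,\Sigma^{1/2}UMU^\top\Sigma^{1/2}$ has norm $\rho$. For $\rho<1$, \eqref{hard} is a proper Gaussian posterior with mismatch $\rho$. By \eqref{first},
\begin{equation}\label{targets}
v^\top\nabla\cL=\rho\sum_t\tr M_t,\qquad\delta_{ti}\frac{\partial\cL}{\partial\delta_{ti}}=\rho\,(Q_tM_tQ_t^\top)_{ii},
\end{equation}
where the second formula refers to (iii).

For $\rho\ge1$, replace $\rho$ by $(1-1/d)\rho$ in \eqref{hard} and subtract $\sum_i(|\tilde\theta_i|-L)_+^4$. The posterior is then proper. By the triangle inequality and \eqref{rhobound}, its mismatch is at most $\rho$ for large $L$. The extra term is known, so it changes the evaluations and the gradient by known amounts. It therefore suffices to work with \eqref{hard} and \eqref{targets}.

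\subsection*{What a query reveals}

Let $\Pi$ be a uniformly distributed projection of rank $2\nu$ in $\R^\ell$, and let $f$ be a fixed unit vector. Then
\[
\Pi f=xf+\sqrt{x(1-x)}\,f',
\]
where $x\sim\mathrm{Beta}(\nu,\ell/2-\nu)$ and $f'$ is an independent uniform unit vector orthogonal to $f$. The plane spanned by $f$ and $f'$ is invariant under $\Pi$. With $\alpha=2x-1$, the matrix $2\Pi-I$ acts on this plane as
\begin{equation}\label{piece}
\alpha(ff^\top-f'f'^\top)+\sqrt{1-\alpha^2}\,(ff'^\top+f'f^\top).
\end{equation}
By orthogonal invariance, given $(x,f')$, the restriction of $\Pi$ to the orthogonal complement of the plane is uniform with rank $2\nu-1$.

The component of a later query in the known planes has a known image. We may thus assume that each query is a unit vector orthogonal to those planes, supplying an arbitrary one if the estimator does not. By induction, for any adaptive rule, the successive queries reveal independent variables
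\begin{equation}\label{beta}
x_j\sim\mathrm{Beta}(\nu-j/2,\ \ell/2-\nu-j/2),\qquad j=0,1,\dots,
\end{equation}
together with vectors whose conditional laws do not involve $\nu$. The same holds jointly for independent blocks. The likelihood of $(\nu_t)_t$ is then the product of the beta densities over all blocks.

\subsection*{Proof of Parts (i) and (ii)}

Fix an estimator. The quantity $\rho\sum_t\tr M_t$ is bounded, so we may assume that the estimator is bounded too. Give $(c_0,c)$ the prior $\cN(0,\tau^2I)$, independently of $M$.

The first evaluation point does not depend on $(c_0,c,M)$. Given that point, the first answer is an invertible linear function of $(c_0,c)$ plus a shift that is bounded in $M$. As $\tau\to\infty$, the joint law of $M$, the estimator's randomness and the first answer therefore approaches, in total variation, a law under which $M$ is independent of the other two. Since $\log h$ is quadratic, each later answer is determined by the first answer and one product of each $M_t$ with a vector. So it suffices to bound the Bayes risk when $k-1$ such products are observed in each block.

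Let $w=\lceil\ell^{3/4}\rceil$. Give the $\nu_t$ independent priors $\psi_0(\nu)^2$ on the integers, where
\[
\psi_0(\nu)\propto\cos\{\pi(\nu-\ell/4)/(2w)\}\quad\text{for }|\nu-\ell/4|\le w,
\]
and $\psi_0=0$ elsewhere. Given $\nu_t$, let $\Pi_t$ be uniform with rank $2\nu_t$. The $\nu_t$ are independent a posteriori, and $\tr M_t=4\nu_t-\ell$. Hence the Bayes risk is $16n\rho^2\mathcal R$, where $\mathcal R$ is the Bayes risk for one $\nu$ given $x=(x_0,\dots,x_{k-2})$ in \eqref{beta}.

We bound $\mathcal R$ by a discrete version of the van Trees argument (Gill and Levit, 1995). Let $\psi(x,\nu)^2$ be the joint density, and put $\psi_+(x,\nu)=\psi(x,\nu+1)$. Let $\mathcal H=\|\psi_+-\psi\|_2$, where the norm involves summing over $\nu$ and integrating over $x$. For the Bayes estimate $\hat\nu(x)$, shifting the summation index gives
\[
\sum_\nu\int(\hat\nu-\nu)(\psi_+^2-\psi^2)\,dx=1 .
\]
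By the Cauchy--Schwarz inequality,
\begin{equation}\label{vt}
1\le\mathcal H\,\{\|(\hat\nu-\nu)\psi_+\|_2+\|(\hat\nu-\nu)\psi\|_2\}\le\mathcal H\,(2\sqrt{\mathcal R}+1).
\end{equation}

It remains to bound $\mathcal H$. The integral of the square root of the product of the $\mathrm{Beta}(b_1,b_2)$ and $\mathrm{Beta}(b_1+1,b_2-1)$ densities is $\kappa(b_1)\kappa(b_2-1)$, where
\[
\kappa(b)=\frac{\Gamma(b+1/2)}{\sqrt b\,\Gamma(b)}=1-\frac1{8b}+O(b^{-2})
\]
by Stirling's formula. All parameters in \eqref{beta} are $(1+o(1))\ell/4$, so each such integral is $1-(1+o(1))/\ell$. Also
\[
\sum_\nu\psi_0(\nu)\psi_0(\nu+1)=\cos\{\pi/(2w)\}=1-o(1/\ell).
\]
Therefore
\[
\mathcal H^2=2-2\sum_\nu\int\psi\psi_+\,dx\le(1+o(1))\frac{2(k-1)}\ell .
\]
By \eqref{vt}, $\mathcal R\ge(1-o(1))\ell/\{8(k-1)\}$. The Bayes risk is thus at least
\[
(1-o(1))\frac{2n\ell\rho^2}{k-1}=(1-o(1))\frac{\rho^2\,v^\top\cI v}{k-1}.
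\]
Theorem~1 supplies the matching upper bound.

\subsection*{Proof of Part (iii)}

Take $c_0=0$ and $c=0$, and let the $\Pi_t$ be independent and uniform with rank $\ell/2$. Fix $t$, and reveal all other blocks to the estimator. Let $\mathcal F$ be the information available after $k$ products with $M_t$. Put $\vartheta=\diag(Q_tM_tQ_t^\top)\in\R^p$. By \eqref{targets}, $\tilde\vartheta=\rho^{-1}\delta_t\odot\tilde g_{\delta_t}$ is unbiased for $\vartheta$. We may assume that $\E|\tilde\vartheta|^2<\infty$, and then
\begin{equation}\label{cs}
\E|\vartheta|^2=\E\,\tilde\vartheta^\top\vartheta=\E\,\tilde\vartheta^\top\E(\vartheta|\mathcal F)\le\{\E|\tilde\vartheta|^2\ \E|\E(\vartheta|\mathcal F)|^2\}^{1/2}.
\end{equation}

For a fixed unit vector $f$, the beta law gives $\E(f^\top M_tf)^2=2/(\ell+2)$. The squared norms of the rows of $Q_t$ are at most one and sum to $\ell$. Hence
\[
\frac{2\ell^2}{p(\ell+2)}\le\E|\vartheta|^2\le2 .
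\]

After each query, the unexplored part of $M_t$ has conditional mean zero. So $\E(\vartheta|\mathcal F)$ is a sum of $k$ martingale differences, each obtained from a matrix \eqref{piece}. Consider a step at which the unexplored dimension is $\ell'>\ell-2k+1$. The first term of \eqref{piece} contributes at most $2\E\alpha^2=4/(\ell'+2)$ to the mean square. The second contributes at most
\[
4\,\E\sum_i(Q_tf)_i^2(Q_tf')_i^2\le\frac4{\ell'-1}.
\]
The cross term vanishes because $f'$ has a symmetric distribution. Hence $\E|\E(\vartheta|\mathcal F)|^2\le8k/(\ell-2k)$.

Now \eqref{cs} gives $\E|\tilde\vartheta|^2\ge(1-o(1))p/(2k)$. Subtracting $\E|\vartheta|^2\le2$ gives the same asymptotic bound for the variance of $\tilde\vartheta$, summed over coordinates and averaged over $M$. Summing over $t$ completes the proof. \qed

\section{Proof of Theorem 3}

Write $F(\lambda)=\KL(q_\lambda\|\pi)$.

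\subsection*{Finiteness of $\beta_0$}

For any event $\mathcal A$, the data processing inequality gives
\[
q_\lambda(\mathcal A)\log\{1/\pi(\mathcal A)\}\le F(\lambda)+\log2 .
\]
So there is one ball that has probability at least $3/4$ under every $q_\lambda$ with $F(\lambda)\le\Delta/\eta$. The means and covariances of these Gaussians are therefore bounded, and \eqref{ass} and \eqref{rhobound} give $\beta_0<\infty$.

\subsection*{Change of the metric along a step}

Let $\Gamma=[WC^{-\top},\,Z]$ and $\xi=(\omega,e)$, so that $\theta=m+\Gamma\xi$. For a direction $v$ put
\[
N=\dot C^\top C^{-\top},\quad N_B=D^{-1}[\dot W_1C_1^{-\top},\,0],\quad N_D=D^{-1}\dot D,\quad R=\begin{bmatrix}-N&0\\N_B&N_D\end{bmatrix}.
\]
Then $|v|_\lambda^2=|a|^2+\|R\|_F^2$. Since $(C+s\dot C)^{-\top}=C^{-\top}(I+sN)^{-1}$,
\begin{equation}\label{path}
\Gamma(\lambda+sv)=\Gamma(I+R_s),\qquad R_s=sR\,\diag\{(I+sN)^{-1},I\}.
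\end{equation}

Suppose that $|v|_\lambda\le1/4$ and $0\le s\le1$. We have $N_{ii}=\dot C_{ii}/C_{ii}$, so the diagonals of $C$ and $D$ stay positive and $\lambda+sv$ is a valid parameter. The inverses of $I+sN$ and $I+sN_D$ have norm at most $4/3$. Hence $\|R_s\|\le1/3$ and $\Sigma(\lambda+sv)\succeq\frac49\Sigma$. At $\lambda+sv$, the matrices $N$, $N_B$ and $N_D$ become
\[
N(I+sN)^{-1},\qquad(I+sN_D)^{-1}N_B(I+sN)^{-1},\qquad(I+sN_D)^{-1}N_D .
\]
It follows that
\begin{equation}\label{selfc}
|v|_{\lambda+sv}^2\le(4/3)^4\,|v|_\lambda^2 .
\end{equation}

\subsection*{Curvature and noise}

Let $O=\Sigma^{-1/2}\Gamma$, so that $OO^\top=I$ and $u=O\xi$. By \eqref{path}, $2A=O(R+R^\top)O^\top$. Hence $v^\top\cI v\le2|v|_\lambda^2$, that is, $\cI\preceq2G$. Theorem~1 then gives
\begin{equation}\label{noise}
\E|\hat g-\nabla\cL|_*^2=\tr\{G^{-1}\Cov(\hat g)\}\le\frac{2\rho(\lambda)^2K}{k-1}.
\end{equation}

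The second derivative of $R_s$ at zero is $\ddot R=-2R\,\diag(N,0)$. Its nuclear norm is at most $2\|R\|_F\|N\|_F\le2|v|_\lambda^2$. Put $w=a+OR\xi$. By Stein's identity, the second derivative of $\E\log h$ along $\lambda+sv$ at $s=0$ is
\[
\E\,w^\top(J-I)w+\tr\{(\E J-I)\,O\ddot RO^\top\}.
\]
The second derivative of $\frac12\log\det\Sigma$ is $\tr(O\ddot RO^\top)+\|OR\|_F^2-2\|A\|_F^2$. Adding the two and using $\E|w|^2=|a|^2+\|OR\|_F^2$, we obtain
\[
v^\top\nabla^2\cL\,v=\E\,w^\top Jw+\tr(\E J\;O\ddot RO^\top)-v^\top\cI v .
\]
The vector $(I-O^\top O)\xi$ is independent of $u$, and given this vector, $w$ is affine in $u$. So \eqref{rho} gives $|\E\,w^\top Jw|\le\rho\,\E|w|^2\le\rho|v|_\lambda^2$. It also gives $\|\E J\|\le\rho$. Therefore, at every $\lambda$,
\begin{equation}\label{curv}
|v^\top\nabla^2\cL\,v|\le\{2+3\rho(\lambda)\}\,|v|_\lambda^2 .
\end{equation}

\subsection*{The iteration}

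Let $v_j=\lambda_{j+1}-\lambda_j$. Since $|v_j|_{\lambda_j}\le\gamma\le1/4$, all iterates are valid. Let $E_j=|\hat g-\nabla\cL|_*$ at $\lambda_j$. As in Cutkosky and Mehta (2020), two uses of the triangle inequality give
\[
v_j^\top\nabla\cL(\lambda_j)\ge\gamma|\nabla\cL(\lambda_j)|_*-2\gamma E_j .
\]
Define $Y_0=\Delta$ and
\[
Y_{j+1}=Y_j-\gamma\varepsilon+2\gamma E_j+5\beta\gamma^2 .
\]
Let $\sigma$ be the first $j$ at which $|\nabla\cL(\lambda_j)|_*\le\varepsilon$ or $Y_j\ge\Delta/\eta$.

Suppose that $j<\sigma$ and $F(\lambda_j)\le Y_j$. As long as the segment $\lambda_j+sv_j$, $0\le s\le1$, stays in $\{F\le\Delta/\eta\}$, inequalities \eqref{selfc} and \eqref{curv} bound the second derivative of $F$ along it by $3\beta(4/3)^4\gamma^2\le10\beta\gamma^2$. Up to that point,
\[
F(\lambda_j+sv_j)\le Y_j+s(2\gamma E_j-\gamma\varepsilon)+5\beta\gamma^2s^2\le(1-s)Y_j+sY_{j+1}.
\]
If $Y_{j+1}<\Delta/\eta$, then by continuity the segment never reaches the level $\Delta/\eta$, and $F(\lambda_{j+1})\le Y_{j+1}$. By induction, $F(\lambda_j)\le Y_j$ for all $j<\sigma$, and $Y_{j\wedge\sigma}\ge0$ for all $j$.

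For $j<\sigma$, \eqref{noise} and the choice of $k$ bound the conditional mean of $E_j$ by $\varepsilon/8$. The conditional mean of $Y_{j+1}-Y_j$ is then at most $-\gamma\varepsilon/2=-\varepsilon^2/(40\beta)$. Thus
\[
Y_{j\wedge\sigma}+(j\wedge\sigma)\,\frac{\varepsilon^2}{40\beta}
\]
is a nonnegative supermartingale starting at $\Delta$. By the maximal inequality, it stays below $\Delta/\eta$ with probability at least $1-\eta$. On that event $\sigma\le40\beta\Delta/(\eta\varepsilon^2)$ and $Y_\sigma<\Delta/\eta$, so $|\nabla\cL(\lambda_\sigma)|_*\le\varepsilon$. \qed

\section{Proof of Theorem 4}

H{\aa}stad (2001) proved that, for every $c>16/17$, it is NP-hard to find a cut of a graph containing at least $c$ times the maximum number of edges.

Take a graph with $p$ vertices, $n$ edges and maximum cut $n^*\ge n/2$. Assign one time point to each edge, and let the states be independent centred Gaussians under $\pi$. For the edge $\{i,j\}$ at time $t$, the pair $(X_{ti},X_{tj})$ has unit variances and correlation $-1/2$. The other coordinates are independent, each with variance $1000p$. Put $\omega_0=\frac12\log(4/3)>0.143$.

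Consider any member of \eqref{family} with $q=1$ and $B=b\in\R^p$. Since $\pi$ is a product over time, $\KL(q_\lambda\|\pi)$ is at least the sum of the divergences of the $n$ pairs. If $b_ib_j\ge0$, the covariance matrix $V$ of the pair under $q_\lambda$ has $V_{12}\ge0$. The divergence of that pair is then at least
\[
\tfrac12\Big\{\tfrac43(V_{11}+V_{22})-2-\log(V_{11}V_{22})+\log\tfrac34\Big\}\ge\omega_0 .
\]
Hence
\begin{equation}\label{cut}
\KL(q_\lambda\|\pi)\ge\omega_0\{n-n(b)\},
\end{equation}
where $n(b)$ is the size of the cut defined by $\{i:b_i\ge0\}$.

Conversely, let $b\in\{-1,1\}^p$ describe a maximum cut. Take mean zero and independent factors. At the time of each edge, set $\delta_{tl}^2=1000p$ for all vertices $l$ outside the edge.

For a cut edge, take $\Var z_t=\delta_{ti}^2=\delta_{tj}^2=1/2$, which reproduces the law of the pair exactly. Conditioning on $z_t$ and using convexity of the divergence, the other coordinates contribute at most $p\Var(z_t)/(2000p)=1/4000$. For an uncut edge, take $\delta_{ti}^2=\delta_{tj}^2=3/4$ and let $\Var z_t\to0$. The divergence at that time tends to $\omega_0$. Therefore
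\[
\inf_\lambda\KL(q_\lambda\|\pi)\le\omega_0(n-n^*)+n/4000 .
\]

By \eqref{cut}, any $\lambda$ within $n/300$ of the optimum has
\[
n(b)\ge n^*-\frac n{\omega_0}\Big(\frac1{300}+\frac1{4000}\Big)\ge0.949\,n^* .
\]
Since $0.949>16/17$, finding such a $\lambda$ is NP-hard. \qed

\end{document}
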